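\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\setlist[enumerate]{itemsep=0pt,label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{The regularity threshold for the billiard flow\\ in a convex table}
\author{Claude}
\date{Autonomous unpublished manuscript}
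\maketitle

\begin{abstract}
In a positively curved table of class $\cC^2$, a billiard ball may bounce infinitely many times in a finite time. This is known to be impossible when the curvature is Lipschitz continuous. We determine how much regularity is needed. In dimension $d$, the billiard flow is complete in all the positively curved tables of class $W^{s,p}$ if and only if $s\geq 3+(d-2)/p$. This follows from a necessary and sufficient condition on a scale of weighted Besov spaces. Under this condition, the flow extends uniquely and continuously to the tangent directions, and grazing trajectories converge to geodesics of the boundary. The same condition governs the finiteness of the number of reflections in convex cones.
\end{abstract}

\section{Introduction}

The billiard in a convex body $\Omega\subset\RR^d$ is the motion of a point which travels at unit speed along straight lines, and whose velocity jumps on the boundary according to
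\begin{equation}
\label{eq:mirror}
v^+=v^--2\langle v^-,\nu\rangle\nu,
\end{equation}
where $\nu$ is the inner unit normal. We always assume that $\partial\Omega$ is of class $\cC^2$, with a positive definite second fundamental form $\II$. Each bounce is then well defined.

This does not suffice to define a flow. B.~Halpern \cite{halpern} constructed in 1977 a planar table in which a trajectory has infinitely many bounces in a finite time. Such a trajectory is said to \emph{terminate}. It becomes tangent to the boundary, so that after a time reversal the ball may either glide along the boundary or leave it.

Halpern also proved that a bound on the third derivative rules out this behavior in the plane. P.~M.~Gruber \cite{gruber} treated $\cC^3$ tables in any dimension. The best result we know of is due to C.~Lange \cite{lange}. For $\cC^{2,1}$ tables, no trajectory terminates, the dynamics is continuous and grazing trajectories converge to geodesics of the boundary. As noted in \cite{lange}, this is optimal among Hölder classes, since Halpern's construction excludes $\cC^{2,\alpha}$ for all $\alpha<1$.

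The same issue appears in other fields. In kinetic theory, the \emph{velocity lemma}, which keeps characteristics away from the grazing set, is proved with three bounded derivatives \cite{guo,cesbron}. For the wave equation, N.~Burq, B.~Dehman and J.~Le~Rousseau \cite{bdl} describe $\cC^3$ domains as close to optimal for the existence of a generalized geodesic flow. In $\cC^2$ domains, their necessary condition and their sufficient condition for observability are separated by a gap, which closes when generalized geodesics are unique.

Our aim is to find the regularity on which the existence of the flow actually depends. It turns out that the curvature need not be Lipschitz continuous. Roughly speaking, the boundary needs three derivatives \emph{along curves}. We prove that no table of class $W^{s,p}$, $1\leq p<\infty$, has a terminating trajectory if and only if
\begin{equation}
\label{eq:sp}
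s\geq s_p:=3+\frac{d-2}{p}.
\end{equation}
For example, in $\RR^3$ the class $H^{7/2}$ is sufficient, although it only gives a $1/2$-Hölder curvature, while $W^{3,p}$ is not sufficient for any finite $p$.

The full result is finer. Let $1\leq p\leq\infty$ with conjugate exponent $p'$, and consider the tables whose boundary has Littlewood--Paley blocks of size $O(2^{-js_p}c_j)$ in $L^p$, for a weight $(c_j)_{j\geq0}$. Theorems~\ref{thm:flow} and~\ref{thm:sharp} show that the flow is complete in all these tables if and only if
\begin{equation}
\label{eq:H}
\tag{H}
(1/c_j)_{j\geq 0}\notin\ell^{p'}.
\end{equation}
Under \eqref{eq:H}, we also obtain uniqueness and continuity up to the tangent directions. In the critical Sobolev classes, we get a velocity lemma and a linear rate of convergence to the geodesics of the boundary. These results hold in Riemannian manifolds. They characterize classes of tables, not individual tables. We do not treat vanishing curvature, where uniqueness may fail even for a smooth boundary \cite[Example~24.3.11]{hormander}.

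The proof rests on an almost conserved quantity. In a smooth table, the ratio $\theta^3/\II(v,v)$, where $\theta$ is the angle of incidence, is a classical adiabatic invariant \cite{lazutkin}. When $\theta$ is of order $h$, we compute this ratio with the boundary smoothed at scale $h$. The defect of one bounce consists of a second-order term and of the square of a first-order term. We sum these defects with a trace inequality along the trajectory. This shows that halving an angle of order $2^{-i}$ takes a time at least of order $\min(1,c_i^{-p'})$ when $p>1$.

Several ingredients have counterparts elsewhere. Smoothing a coefficient at the scale of the oscillation is the method of approximate energies of Colombini, De Giorgi and Spagnolo \cite{cds}, which Tarama \cite{tarama} refined to reach conditions on second differences. Second differences and squared first differences also occur together in the work of Hu and Sullivan \cite{hu-sullivan} on Denjoy's theorem. Our counterexamples follow Halpern's idea of prescribing the impact points and then tilting the tangent planes.

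Finally, we consider convex cones. A.~E.~Mironov and S.~Yin proved that every trajectory in a $\cC^3$ cone with a positively curved section has finitely many reflections \cite{my1}, and that this fails for $\cC^2$ cones \cite{my2}. M.~Bialy and A.~E.~Mironov \cite{bialy} ask which sections have this property. For positively curved sections, we show that \eqref{eq:H} is again the exact regularity condition.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:notations} fixes the notations and the classes of tables. Section~\ref{sec:rays} gathers what holds in any $\cC^2$ table. In Section~\ref{sec:invariant}, we estimate the almost invariant and the time needed to change the angle. The flow is constructed in Section~\ref{sec:flow}. In Section~\ref{sec:sharp}, we show that \eqref{eq:H} is necessary. Section~\ref{sec:applications} deals with Sobolev classes, moduli of continuity and cones.

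\section{Notations}
\label{sec:notations}

We fix $d\geq2$ and $p\in[1,\infty]$. We set $m:=d-1$, and $s_p$ is given by \eqref{eq:sp}. We write $A\lesssim B$ or $A=O(B)$ when $|A|\leq CB$, and $A\asymp B$ when $A\lesssim B\lesssim A$. The constant $C$ may depend on the table and on its regularity class. It never depends on the trajectory, nor on the indices $i$, $j$, $n$.

\subsection{Tables and graph charts}

Let $M$ be a connected smooth manifold of dimension $d$, without boundary, with a Riemannian metric $\langle\cdot,\cdot\rangle_x$ of class $\cC^{1,1}$. In a chart, the geodesics solve $\ddot x=a(x,\dot x)$, where $a$ is locally Lipschitz continuous and quadratic in the velocity. The reader may keep in mind $M=\RR^d$ and $a=0$. We denote by $\dist$ the distance of a fixed smooth Riemannian metric on $TM$.

\begin{definition}[Table]
A \emph{table} is a compact $d$-dimensional submanifold $\Omega\subset M$ with a non-empty boundary of class $\cC^2$, whose second fundamental form $\II$ with respect to the inner unit normal $\nu$ is positive definite.
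\end{definition}

\begin{notation}[Graph charts]
A \emph{graph chart} is a smooth chart $x=(y,x_d)\in\RR^m\times\RR$ of $M$ in which
\begin{equation*}
\Omega=\{z\geq0\}\quad\text{with}\quad z(x):=x_d-F(y),\quad F\in\cC^2_c(\RR^m).
\end{equation*}
We split vectors in the same way: $v=(v',v_d)$ and $a=(a',a_d)$. We denote by $\rho(x)$ the Riemannian norm of $\grad z(x)$. A table is \emph{of class} $X$, for a function space $X$, if $\partial\Omega$ is covered by graph charts with $F\in X$. We only use compact parts of finitely many charts.
\end{notation}

For $E\in\cC^2(\RR^m)$, we set
\begin{equation*}
g_E(x,v):=D^2E(y)[v',v']+DE(y)a'(x,v)-a_d(x,v).
\end{equation*}
Along a geodesic of $M$,
\begin{equation}
\label{eq:gravity}
\frac{\mathrm{d}^2}{\mathrm{d}t^2}\big(x_d-E(y)\big)=-g_E(x,\dot x).
\end{equation}
In particular, $-g_F$ is the Riemannian Hessian of $z$. If $v\neq0$ is tangent to $\partial\Omega$ at $x$, then $v'\neq0$ and
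\begin{equation}
\label{eq:positive}
g_F(x,v)=\rho(x)\,\II_x(v,v)>0.
\end{equation}

\subsection{Function spaces}

Let $\chi$ be a smooth radial function on $\RR^m$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We denote by $S_j$ the Fourier multiplier with symbol $\chi(2^{-j}\cdot)$. We set $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$ for $j\geq1$. These operators are uniformly bounded on each $L^q$, $1\leq q\leq\infty$. We use Bernstein's inequalities \cite{triebel}: for any integer $k\geq0$,
\begin{equation*}
\|D^k\Delta_jf\|_{L^q}\lesssim 2^{jk}\|\Delta_jf\|_{L^q},
\end{equation*}
the same holds for $S_j$, and the reverse inequality holds for $\Delta_j$ when $j\geq1$.

\begin{definition}[Weights and the class $\cB_p^c$]
A \emph{weight} is a positive sequence $c=(c_j)_{j\geq0}$ such that
\begin{equation}
\label{eq:weight}
2^{-1/2}\leq c_{j+1}/c_j\leq 2^{3/2-1/p},\quad j\geq0.
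\end{equation}
We denote by $\cB^c_p$ the space of functions $F\in\cC_c^2(\RR^m)$ such that
\begin{equation*}
\sup_{j\geq0}\ 2^{js_p}c_j^{-1}\|\Delta_jF\|_{L^p}<\infty.
\end{equation*}
\end{definition}

The constant weight gives the Besov regularity $B^{s_p}_{p,\infty}$. For $p>1$, Condition~\eqref{eq:H} reads $\sum_jc_j^{-p'}=\infty$. For $p=1$, it reads $\liminf_j c_j=0$.

\section{Trajectories and rays}
\label{sec:rays}

In this section, $\Omega$ is any table. The phase space $\Sigma$ is the set of unit vectors $(x,v)$ with $x\in\Omega$, where two vectors at a boundary point are identified when they are related by \eqref{eq:mirror}. It is a compact Hausdorff space, whose elements are called \emph{states}. We denote by $\cG\subset\Sigma$ the set of unit vectors tangent to $\partial\Omega$.

\subsection{Short flights}

\begin{definition}[Trajectory]
A \emph{trajectory} is a unit speed curve in $\Omega$, defined on an interval, which meets $\partial\Omega$ at a locally finite set of times called \emph{impacts}, and which is a geodesic of $M$ elsewhere. At an impact, it makes an \emph{angle} $\theta\in(0,\pi/2]$ with $\partial\Omega$ and obeys \eqref{eq:mirror}. Its geodesic pieces are called \emph{flights}.
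\end{definition}

The time reversal of a trajectory is a trajectory. An estimate on the velocity at an impact is meant for both one-sided velocities.

By \eqref{eq:gravity} and \eqref{eq:positive}, a geodesic of $M$ which is tangent to $\partial\Omega$ at some time lies outside $\Omega$ just before and just after. Thus, a geodesic coming from the interior can only reach $\partial\Omega$ transversally. Each state of $\Sigma\setminus\cG$ therefore defines a unique maximal trajectory, whose state is continuous in time and never belongs to $\cG$. Either this trajectory is defined on $\RR$, or its impacts accumulate at a finite time. In the latter case, we say that it \emph{terminates}.

We use Taylor's formula in the following form. If $\zeta\in\cC^2([t,t+\ell])$, then
\begin{equation}
\label{eq:taylor}
\begin{aligned}
\dot\zeta(t)&=\frac{\zeta(t+\ell)-\zeta(t)}{\ell}-\ell\int_0^1(1-u)\,\ddot\zeta(t+u\ell)\vd u,\\
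\dot\zeta(t+\ell)&=\frac{\zeta(t+\ell)-\zeta(t)}{\ell}+\ell\int_0^1u\,\ddot\zeta(t+u\ell)\vd u.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:flight}
There exists $\theta_*>0$ with the following properties.
\begin{enumerate}
\item A flight which starts with an angle $\theta\leq\theta_*$ ends after a time $\ell<1$ with $\ell\asymp\theta$. Its final angle belongs to $[\theta/2,2\theta]$, and its states are at distance $O(\theta)$ from~$\cG$.
\item A state $\xi\notin\cG$ which is close enough to $\cG$ belongs to such a flight, whose angles tend to $0$ with $\dist(\xi,\cG)$.
\item Any flight which starts with an angle $\theta$ lasts a time $\gtrsim\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a graph chart. By \eqref{eq:positive}, $g_F\asymp1$ near $\cG$. Hence, there is $t_*>0$ such that $-\ddot z\asymp1$ on $[-t_*,t_*]$ along the geodesic issued from any state $\xi$ close enough to $\cG$. If $\xi\notin\cG$, the initial values $z\geq0$ and $\dot z$ are small and not both zero. Then $z$ has exactly two zeros $t\leq0\leq t+\ell$ in $[-t_*,t_*]$, it is positive between them, and $\ell$ tends to $0$ with $\dist(\xi,\cG)$.

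At an impact, $|\dot z|=\rho\sin\theta$. With \eqref{eq:taylor}, the initial and final angles $\theta$ and $\theta'$ satisfy
\begin{equation*}
\rho(x(t))\sin\theta=\ell\int_0^1(1-u)g_F\vd u,\qquad
\rho(x(t+\ell))\sin\theta'=\ell\int_0^1u\,g_F\vd u,
\end{equation*}
where $g_F$ is evaluated at time $t+u\ell$. Thus, $\theta\asymp\ell$. Since $g_F$ and $\rho$ are uniformly continuous, $\theta'/\theta\to1$ uniformly as $\ell\to0$. The flight starts at distance $O(\theta)$ from $\cG$ and its state moves at a bounded speed. This proves (i) and (ii).

For (iii), we use that $\dot z\asymp\theta$ initially and that $|\ddot z|\lesssim1$ in the chart.
\end{proof}

\subsection{Geodesics of the boundary}

The metric induced on $\partial\Omega$ is of class $\cC^1$. By Peano's theorem and compactness, each element of $\cG$ is the initial state of a unit speed geodesic $\gamma$ of $\partial\Omega$ defined on $\RR$. In a chart of $M$, it solves
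\begin{equation}
\label{eq:gliding}
\ddot\gamma=a(\gamma,\dot\gamma)+\II(\dot\gamma,\dot\gamma)\,\nu(\gamma).
\end{equation}

The next lemma compares $\gamma$ with a trajectory which is already known to stay near $\cG$. For $\epsilon=0$, it gives the uniqueness of $\gamma$, which for $\cC^2$ surfaces goes back to Hartman \cite{hartman}.

\begin{lemma}
\label{lem:compare}
For any $T>0$, there is a constant $C_T$ with the following property. Let $\gamma$ be a unit speed geodesic of $\partial\Omega$, and let $x$ be either a trajectory or another such geodesic, both defined on $[0,T]$. Assume that $\dist((x,\dot x),\cG)\leq\epsilon$ on $[0,T]$ and that $\dist((x,\dot x),(\gamma,\dot\gamma))\leq\epsilon$ at time $0$. Then
\begin{equation*}
\dist\big((x,\dot x),(\gamma,\dot\gamma)\big)\leq C_T\,\epsilon\quad\text{on }[0,T].
\end{equation*}
\end{lemma}

\begin{proof}
By compactness and iteration, it suffices to consider $\epsilon$ and $T$ so small that both curves stay in one graph chart. We extend $\nu$ by $\nu:=\rho^{-1}\grad z$, and we set $P(x)v:=v-\langle v,\nu(x)\rangle_x\,\nu(x)$. The maps $\nu$ and $P$ are Lipschitz continuous, and $P\nu=0$. We define $X:=x-\gamma$ and $Y:=P(x)\dot X$.

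By \eqref{eq:mirror} or \eqref{eq:gliding}, $\mathrm{d}\dot x=a(x,\dot x)\vd t+\nu(x)\vd\mu$ for a finite measure $\mu$. The projection $P(x)$ cancels the last term. Hence, $Y$ is Lipschitz continuous and
\begin{equation*}
\dot Y=\frac{\mathrm{d}P(x)}{\mathrm{d}t}\dot X+P(x)\big(a(x,\dot x)-a(\gamma,\dot\gamma)\big)+\II(\dot\gamma,\dot\gamma)\,P(x)\big(\nu(x)-\nu(\gamma)\big).
\end{equation*}
It follows that $|\dot Y|\lesssim|X|+|\dot X|$.

The function $(x,v)\mapsto\langle v,\nu(x)\rangle_x$ is Lipschitz continuous and vanishes on $\cG$. Thus, $\langle\dot x,\nu(x)\rangle_x=O(\epsilon)$ and $\langle\dot\gamma,\nu(x)\rangle_x=O(|X|)$. Since $\dot X=Y+\langle\dot X,\nu(x)\rangle_x\,\nu(x)$, we get $|\dot X|\lesssim|X|+|Y|+\epsilon$. Grönwall's lemma yields $|X|+|Y|\lesssim\epsilon$, and then $|\dot X|\lesssim\epsilon$.
\end{proof}

\begin{definition}[Ray]
A \emph{ray} is a continuous map from an interval to $\Sigma$ which is the state of a trajectory on each subinterval where it avoids $\cG$, and the state of a geodesic of $\partial\Omega$ on each subinterval where it stays in $\cG$.
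\end{definition}

\begin{remark}
This definition is weak on purpose, as we use it in a uniqueness statement. In a table, it is satisfied by the generalized geodesics of geometric optics \cite{melrose,bdl}, which alternate between reflections and gliding.
\end{remark}

\section{An almost invariant for grazing trajectories}
\label{sec:invariant}

Throughout this section, $\Omega$ is a table of class $\cB_p^c$ for a weight $c$. We do not assume \eqref{eq:H} yet.

\subsection{Runs}

\begin{definition}[Run and crossing]
A \emph{run of level $i$} is a piece of trajectory with successive impacts $t_0<\dots<t_N$, $N\geq1$, whose angles $\theta_0,\dotsc,\theta_N$ all belong to $[2^{-i-2},2^{-i+1}]$. Its \emph{duration} is $\tau:=t_N-t_0$. It is a \emph{crossing} if $\theta_0\geq2\theta_N$.
\end{definition}

We write $h:=2^{-i}$. When $2h\leq\theta_*$, Lemma~\ref{lem:flight} gives
\begin{equation}
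\label{eq:steps}
t_{n+1}-t_n\asymp h\quad\text{and}\quad Nh\asymp\tau.
\end{equation}

Let us localize. For each $(x_*,v_*)\in\cG$, we choose a graph chart around $x_*$ with $F\in\cB_p^c$. We then choose a relatively compact neighborhood $V$ of $(x_*,v_*)$ over this chart on which
\begin{equation}
\label{eq:monotone}
v'\cdot v_*'\geq|v_*'|^2/2>0,
\end{equation}
and on which $g_F$ and $\rho$ differ from their values at $(x_*,v_*)$ by a factor at most $1.01$. Finitely many of these sets cover $\cG$.

On a run, the position and the velocity change by $O(h)$ during each flight and at each impact. By \eqref{eq:steps}, they stay at distance $O(\tau)$ from one point of $\cG$. Therefore, there are $i_0$ and $\tau_0>0$ such that any run with
\begin{equation}
\label{eq:short}
i\geq i_0\quad\text{and}\quad\tau\leq\tau_0
\end{equation}
is contained in one of the sets $V$, including both velocities at $t_0$ and $t_N$. In the corresponding chart, we split
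\begin{equation*}
F=G+R\quad\text{with}\quad G:=S_iF=\sum_{j\leq i}\Delta_jF,\quad R:=\sum_{j>i}\Delta_jF.
\end{equation*}
Since $F\in\cC_c^2$, the functions $S_iF$ converge to $F$ in $\cC^2$, and
\begin{equation}
\label{eq:G}
\|G\|_{\cC^2}\lesssim1,\qquad\|D^3G\|_{L^\infty}\lesssim h^{-1}.
\end{equation}
We increase $i_0$ so that $2^{-i_0+1}\leq\min(\theta_*,1/10)$, and so that $g_G$ and $g_F$ differ by a factor at most $1.01$ on $V$ for all $i\geq i_0$.

\begin{notation}[The almost invariant]
For a run satisfying \eqref{eq:short} and $0\leq n\leq N$, we set
\begin{equation*}
w_n:=\rho(x(t_n))\sin\theta_n=\dot z(t_n+)=-\dot z(t_n-),\qquad
J_n:=\frac{w_n^3}{g_G\big(x(t_n),\dot x(t_n+)\big)}.
\end{equation*}
For a continuous function $f$ on $\RR^m$ and $0\leq n<N$, we write
\begin{equation*}
[f]_n:=\max_{t\in[t_n,t_{n+1}]}|f(y(t))|.
\end{equation*}
Norms in $\ell^q$ of such quantities are taken over $0\leq n<N$.
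\end{notation}

If the run is a crossing, then $\sin\theta_0\geq1.9\sin\theta_N$. With our choice of $V$,
\begin{equation}
\label{eq:drop}
\log(J_0/J_N)\geq3\log1.9-10\log1.01\geq1.
\end{equation}

\subsection{The defect of one bounce}

The point of the following lemma is that the third derivative of $G$ enters only through its square.

\begin{lemma}
\label{lem:bounce}
For a run satisfying \eqref{eq:short} and $0\leq n<N$,
\begin{equation*}
|\log J_{n+1}-\log J_n|\lesssim A_n^2+B_n+h,
\end{equation*}
where $A_n:=h[D^3G]_n$ and $B_n:=h^2[D^4G]_n+h^{-1}[DR]_n$.
\end{lemma}

\begin{proof}
Set $\ell:=t_{n+1}-t_n$. On the flight $[t_n,t_{n+1}]$, we write $q(t):=g_G(x(t),\dot x(t))$. We denote by $q_0$ and $q_1$ the initial and final values of $q$. Both are $\asymp1$.

We first compare $q$ with an affine function. Let $\eta:=\dot y(t_n+)$ and $\phi(t):=D^2G(y(t))[\eta,\eta]$. During the flight, $x$ and $\dot x$ vary by $O(h)$. As $a$ is Lipschitz continuous and $\|G\|_{\cC^2}\lesssim1$, the function $q-\phi$ is constant up to $O(h)$. Besides, $\dot y$ and $\ddot y$ are bounded, so that with \eqref{eq:G},
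\begin{equation*}
h|\dot\phi|\lesssim A_n\quad\text{and}\quad h^2|\ddot\phi|\lesssim h^2[D^4G]_n+h^2[D^3G]_n\lesssim B_n+h.
\end{equation*}
Hence, for $u\in[0,1]$,
\begin{equation}
\label{eq:affine}
|q_1-q_0|\lesssim A_n+h,\qquad q(t_n+u\ell)=(1-u)q_0+uq_1+O(B_n+h).
\end{equation}

We now apply \eqref{eq:taylor} to $\zeta:=x_d-G(y)=z+R(y)$, for which $\ddot\zeta=-q$ by \eqref{eq:gravity}. The function $z$ vanishes at both ends of the flight, where its derivatives are $w_n$ and $-w_{n+1}$. The derivative and the difference quotient of $R(y)$ are $O([DR]_n)$. Dividing by $\ell\asymp h$ and using \eqref{eq:affine},
\begin{equation*}
\frac{w_n}{\ell}=\frac{2q_0+q_1}{6}+O(B_n+h),\qquad
\frac{w_{n+1}}{\ell}=\frac{q_0+2q_1}{6}+O(B_n+h).
\end{equation*}
The left-hand sides and the main terms are all $\asymp1$, so we may take logarithms. With $r:=q_1/q_0$,
\begin{equation*}
3\log\frac{w_{n+1}}{w_n}-\log r=\Lambda(r)+O(B_n+h),\quad\text{where }\Lambda(r):=3\log\frac{1+2r}{2+r}-\log r.
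\end{equation*}
Since $\Lambda(1)=\Lambda'(1)=0$ and $r\asymp1$, \eqref{eq:affine} gives $|\Lambda(r)|\lesssim(r-1)^2\lesssim A_n^2+h$.

Finally, the velocity jumps by $O(h)$ at $t_{n+1}$, and $g_G(x,\cdot)$ is a quadratic form with bounded coefficients. Thus, the denominator of $J_{n+1}$ is $q_1+O(h)$, and it is $\asymp 1$. The denominator of $J_n$ is $q_0$. The result follows.
\end{proof}

\subsection{Summation of the defects}

We sum the defects with a discrete trace inequality. The first step of its proof is the classical inequality of Plancherel and Pólya \cite{triebel}, whose short proof we include. The second step uses that the flights are lined up along a curve, and produces the exponent $(d-2)/p$.

\begin{lemma}
\label{lem:trace}
For a run satisfying \eqref{eq:short}, any $j\geq0$ and any $k\in\{1,3,4\}$,
\begin{equation}
\label{eq:trace}
\big\|[D^k\Delta_jF]\big\|_{\ell^p}\lesssim2^{\max(i,j)/p}\,2^{(k-3)j}c_j.
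\end{equation}
\end{lemma}

\begin{proof}
Let $f:=D^k\Delta_jF$. For $\alpha\in\mathbb{Z}^m$, we set $Q_\alpha:=2^{-j}(\alpha+[0,1]^m)$ and $f^*_\alpha:=\max_{Q_\alpha}|f|$. Since $f=S_{j+1}f$ and the kernel of $S_0$ is a Schwartz function,
\begin{equation*}
f^*_\alpha\lesssim\sum_{\beta\in\mathbb{Z}^m}(1+|\alpha-\beta|)^{-m-1}\,2^{jm}\int_{Q_\beta}|f|.
\end{equation*}
Young's and Hölder's inequalities give $\|f^*\|_{\ell^p(\mathbb{Z}^m)}\lesssim2^{jm/p}\|f\|_{L^p}$.

For each $n$, we have $[f]_n\leq f^*_\alpha$ for a cube $Q_\alpha$ visited by $y$ during the $n$-th flight. By \eqref{eq:monotone}, $y(t)\cdot v_*'$ increases at a speed which is bounded from below. Hence, the times at which $y$ visits a given cube lie in an interval of length $O(2^{-j})$. By \eqref{eq:steps}, this interval meets $O(1+2^{i-j})$ flights. Therefore,
\begin{equation*}
\|[f]\|_{\ell^p}\lesssim(1+2^{i-j})^{1/p}\,2^{jm/p}\|f\|_{L^p}\lesssim2^{\max(i,j)/p}\,2^{j(d-2)/p}\|f\|_{L^p}.
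\end{equation*}
We conclude with $\|f\|_{L^p}\lesssim2^{(k-s_p)j}c_j$.
\end{proof}

\begin{proposition}
\label{prop:run}
For a run satisfying \eqref{eq:short},
\begin{equation*}
|\log J_N-\log J_0|\lesssim c_i\,\tau^{1/p'}+\tau.
\end{equation*}
\end{proposition}

\begin{proof}
Set $K:=h^{1/p'}c_i$. From \eqref{eq:trace} and \eqref{eq:weight},
\begin{align*}
h^2\big\|[D^4\Delta_jF]\big\|_{\ell^p}&\lesssim h^{1/p'}2^{-(i-j)}c_j\leq K\,2^{-(i-j)/2}&&\text{for }j\leq i,\\
h^{-1}\big\|[D\Delta_jF]\big\|_{\ell^p}&\lesssim h^{1/p'}2^{-(2-1/p)(j-i)}c_j\leq K\,2^{-(j-i)/2}&&\text{for }j>i.
\end{align*}
Summing over $j$, we obtain $\|B\|_{\ell^p}\lesssim K$.

For the quadratic term, we set $A^{(j)}_n:=h[D^3\Delta_jF]_n$ for $j\leq i$. On the one hand, \eqref{eq:trace} and \eqref{eq:weight} give $\|A^{(j)}\|_{\ell^p}\lesssim h^{1/p'}c_j\leq K\,2^{(i-j)/2}$. On the other hand, $D^2F$ is bounded, so that Bernstein's inequality gives $\|A^{(j)}\|_{\ell^\infty}\lesssim2^{-(i-j)}$. Hence,
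\begin{equation*}
\|A^{(j)}\|_{\ell^{2p}}\leq\|A^{(j)}\|_{\ell^p}^{1/2}\|A^{(j)}\|_{\ell^\infty}^{1/2}\lesssim K^{1/2}\,2^{-(i-j)/4}.
\end{equation*}
Summing over $j\leq i$, we obtain $\|A^2\|_{\ell^p}=\|A\|_{\ell^{2p}}^2\lesssim K$.

With Lemma~\ref{lem:bounce} and Hölder's inequality,
\begin{equation*}
|\log J_N-\log J_0|\lesssim N^{1/p'}K+Nh=c_i(Nh)^{1/p'}+Nh.
\end{equation*}
This is the claim, as $Nh\asymp\tau$.
\end{proof}

\subsection{The time needed to change the angle}

By \eqref{eq:drop} and Proposition~\ref{prop:run}, the duration of a crossing of level $i\geq i_0$ satisfies either $\tau>\tau_0$ or $1\lesssim c_i\tau^{1/p'}+\tau$. Hence, there is $\delta>0$ such that any such crossing lasts at least
\begin{equation*}
\sigma_i:=\begin{cases}\delta\min(1,c_i^{-p'})&\text{if }p>1,\\ \delta\,\mathbf{1}_{\{c_i\leq\delta\}}&\text{if }p=1.\end{cases}
\end{equation*}
In both cases, \eqref{eq:H} implies that $\sum_i\sigma_i=\infty$.

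\begin{proposition}
\label{prop:time}
Let $i_0\leq k<l$ be integers. If a trajectory has an impact with an angle at least $2^{-k}$ at time $t$, and an impact with an angle at most $2^{-l}$ at time $t'$, then
\begin{equation*}
|t'-t|\geq\frac14\sum_{i=k}^{l-1}\sigma_i.
\end{equation*}
\end{proposition}

\begin{proof}
Up to a time reversal, $t<t'$. We number the impacts in $[t,t']$. Fix $k\leq i<l$. Let $n_1$ be the first index such that $\theta_{n_1}\leq2^{-i-1}$, and let $n_0$ be the last index before $n_1$ such that $\theta_{n_0}\geq2^{-i}$. For $n_0<n<n_1$, we have $2^{-i-1}<\theta_n<2^{-i}$.

We apply Lemma~\ref{lem:flight}(i) backward in time. It gives $\theta_{n_0}\leq2\theta_{n_0+1}\leq2^{-i+1}$ and $\theta_{n_1}\geq\theta_{n_1-1}/2\geq2^{-i-2}$. The impacts $n_0,\dotsc,n_1$ thus form a crossing of level $i$, which lasts at least $\sigma_i$. A flight belongs to runs of at most four different levels. It remains to sum over $i$.
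\end{proof}

\section{Existence, uniqueness and continuity of the flow}
\label{sec:flow}

We can now prove that \eqref{eq:H} is sufficient.

\begin{theorem}
\label{thm:flow}
Let $1\leq p\leq\infty$, let $c$ be a weight satisfying \eqref{eq:H}, and let $\Omega$ be a table of class $\cB^c_p$.
\begin{enumerate}
\item No trajectory terminates.
\item For any $\xi\in\Sigma$, there is a ray $t\mapsto\Phi_t(\xi)$ defined on $\RR$ with $\Phi_0(\xi)=\xi$, and any ray equal to $\xi$ at time $0$ is a restriction of it. It is a trajectory if $\xi\notin\cG$, and a geodesic of $\partial\Omega$ if $\xi\in\cG$.
\item The map $\Phi:\RR\times\Sigma\to\Sigma$ is a continuous flow.
\item Assume moreover that $c$ is bounded if $p>1$, and that $c_j\to0$ if $p=1$. Then there is a constant $C$ such that the angles $\theta$ and $\theta'$ of any two impacts $t$ and $t'$ of a trajectory satisfy
\begin{equation}
\label{eq:velocity}
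\theta'\leq Ce^{C|t'-t|}\,\theta.
\end{equation}
Besides, for any $T>0$ there is $C'_T$ such that, for $(x,v)\in\cG$ and $\theta\in(0,\pi/2]$,
\begin{equation}
\label{eq:rate}
\sup_{|t|\leq T}\dist\big(\Phi_t(x,v\cos\theta+\nu(x)\sin\theta),\Phi_t(x,v)\big)\leq C'_T\,\theta.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assume that a trajectory terminates. The durations of its flights tend to $0$, and so do its angles by Lemma~\ref{lem:flight}(iii). Fix one impact, and choose $k\geq i_0$ so that its angle is at least $2^{-k}$. Letting $l\to\infty$ in Proposition~\ref{prop:time}, we find that $\sum_{i\geq k}\sigma_i<\infty$. This contradicts \eqref{eq:H}.

(ii) Existence follows from (i) and from the existence of geodesics of $\partial\Omega$. Consider a ray defined on an interval $I$. The set of times at which it avoids $\cG$ is open in $I$. On a connected component of this set, the ray coincides with a trajectory, which by (i) extends to $\RR$ and never meets $\cG$. By continuity, they also coincide on the closure of the component in $I$. The component is thus closed, hence equal to $I$. Therefore, the ray is either a trajectory or a geodesic of $\partial\Omega$. A trajectory is determined by its initial state. So is a geodesic of $\partial\Omega$, by Lemma~\ref{lem:compare} with $\epsilon=0$.

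(iii) The flow property follows from uniqueness. Let $\xi_r\to\xi$ and $T>0$. We show that $\Phi_t(\xi_r)\to\Phi_t(\xi)$ uniformly for $|t|\leq T$.

If $\xi\notin\cG$, its trajectory has finitely many impacts in $[-T-1,T+1]$, and they are transversal. The geodesic flow of $M$ is continuous, and transversal impact times depend continuously on the state. The convergence follows.

If $\xi\in\cG$, we apply Lemma~\ref{lem:compare} forward and backward in time. It is then sufficient to prove that
\begin{equation}
\label{eq:near}
\sup_{|t|\leq T}\dist(\Phi_t(\xi_r),\cG)\xrightarrow[r\to\infty]{}0.
\end{equation}
We may assume that $\xi_r\notin\cG$. Fix $k\geq i_0$, and choose $l>k$ such that $\sum_{i=k}^{l-1}\sigma_i>4(T+2)$. For $r$ large enough, Lemma~\ref{lem:flight}(ii) provides an impact in $[-1,1]$ with an angle at most $2^{-l}$. By Proposition~\ref{prop:time}, all the impacts in $[-T-1,T+1]$ have an angle less than $2^{-k}$. By Lemma~\ref{lem:flight}(i), each of them is preceded and followed by a flight which lasts less than $1$ and stays at distance $O(2^{-k})$ from $\cG$. These flights cover $[-T,T]$. As $k$ is arbitrary, \eqref{eq:near} holds.

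(iv) After increasing $i_0$, we have $\inf_{i\geq i_0}\sigma_i>0$. Let $k$ be the smallest integer such that $k\geq i_0$ and $2^{-k}\leq\theta'$. Let $l$ be the largest integer such that $\theta\leq2^{-l}$. Then $\theta'/\theta\lesssim2^{l-k}$. If $l>k$, Proposition~\ref{prop:time} gives $l-k\lesssim|t'-t|$. This proves \eqref{eq:velocity}.

If $Ce^{C(T+1)}\theta\leq\theta_*$, then \eqref{eq:velocity} and Lemma~\ref{lem:flight}(i) show as above that the trajectory in \eqref{eq:rate} stays at distance $O(e^{CT}\theta)$ from $\cG$ on $[-T,T]$. Lemma~\ref{lem:compare} then gives \eqref{eq:rate}. For larger values of $\theta$, \eqref{eq:rate} follows from compactness.
\end{proof}

\section{Perturbations with a terminating trajectory}
\label{sec:sharp}

We now show that when \eqref{eq:H} fails, a terminating trajectory can be created near any tangent direction of any smooth table. As in \cite{halpern}, we choose the impact points first. The number of bounces at each level is tuned to match the lower bound of Proposition~\ref{prop:time}.

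\begin{theorem}
\label{thm:sharp}
Assume that the metric of $M$ is smooth. Let $1\leq p\leq\infty$, and let $c$ be a weight which does not satisfy \eqref{eq:H}. Let $\Omega_0$ be a smooth table, and let $v_*$ be a unit vector tangent to $\partial\Omega_0$ at $x_*$. Then there are tables of class $\cB_p^c$, arbitrarily close to $\Omega_0$ in the $\cC^2$ topology and smooth outside $x_*$, in which a trajectory terminates at $(x_*,v_*)$. In these tables, two distinct rays start from $(x_*,-v_*)$.
\end{theorem}

\begin{proof}
We use a graph chart of $\Omega_0$ around $x_*=(y_*,F_0(y_*))$, with $F_0\in\cC_c^\infty$. The construction depends on a large integer $i_1$. The implicit constants do not.

\emph{Step 1: the impact points.} For $i\geq1$, we set $N_i:=i+\lceil2^ic_i^{-p'}\rceil$ if $p>1$, and $N_i:=i$ if $p=1$. We also set $\tau_i:=2^{-i}N_i$. Since $(1/c_i)\in\ell^{p'}$,
\begin{equation}
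\label{eq:choice}
N_i\geq i,\qquad\sum_i\tau_i<\infty,\qquad\tau_i^{-1/p'}\lesssim c_i.
\end{equation}
Let $\ell_0:=2^{-i_1}$. We define $(\ell_n)_{n\geq1}$ by listing, for $i=i_1,i_1+1,\dotsc$, the numbers
\begin{equation*}
2^{-i}\Big(1-\frac{k}{2N_i}\Big),\quad k=1,\dotsc,N_i.
\end{equation*}
The corresponding indices $n$ form the \emph{block} $i$. For $n$ in this block,
\begin{equation}
\label{eq:block}
2^{-i-1}\leq\ell_n<\ell_{n-1}\leq2^{-i}\quad\text{and}\quad\ell_{n-1}-\ell_n=2^{-i-1}/N_i.
\end{equation}
Let $\gamma$ be the geodesic of $\partial\Omega_0$ with initial state $(x_*,v_*)$. We set $\lambda_n:=-\sum_{k\geq n}\ell_k$ and $x_n:=\gamma(\lambda_n)=(y_n,F_0(y_n))$. By \eqref{eq:choice}, $\lambda_0$ is finite and tends to $0$ as $i_1\to\infty$. We join $x_n$ to $x_{n+1}$ by the minimizing geodesic of $M$. The resulting broken geodesic has a finite length, and its state converges to $(x_*,v_*)$.

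\emph{Step 2: the tangent planes.} For $n\geq1$, let $v_n^-$ and $v_n^+$ be the incoming and outgoing unit velocities at $x_n$. For small $\lambda$ and $r$, let $e(\lambda,r)$ be the unit vector at $\gamma(\lambda)$ in the direction of $r^{-1}\exp_{\gamma(\lambda)}^{-1}\gamma(\lambda+r)$. It extends smoothly to $r=0$, with
\begin{equation*}
e(\lambda,0)=\dot\gamma(\lambda)\quad\text{and}\quad\partial_re(\lambda,0)=\tfrac12\nabla_{\dot\gamma}\dot\gamma=\tfrac12\II(\dot\gamma,\dot\gamma)\,\nu.
\end{equation*}
Here $\II$ and $\nu$ refer to $\Omega_0$. We have $v_n^+=e(\lambda_n,\ell_n)$ and $v_n^-=e(\lambda_n,-\ell_{n-1})$. A second-order expansion gives
\begin{equation*}
\frac{v_n^+-v_n^-}{\ell_n+\ell_{n-1}}=\partial_re(\lambda_n,0)+O\big(\ell_{n-1}-\ell_n+\ell_{n-1}^2\big).
\end{equation*}
For $n$ in the block $i$, the error is $O(2^{-i}/N_i)$, by \eqref{eq:block} and because $(\tau_i)$ is bounded. The main term is normal to $\partial\Omega_0$ and has a norm $\asymp1$. Hence, the hyperplane orthogonal to $v_n^+-v_n^-$ is the graph of a linear form
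\begin{equation*}
DF_0(y_n)+b_n\quad\text{with}\quad|b_n|\lesssim2^{-i}/N_i.
\end{equation*}
The unit vectors $v_n^-$ and $v_n^+$ are mirror images with respect to this hyperplane.

\emph{Step 3: the table.} Since $v_*'\neq0$, the $y$-component of $\gamma$ is bi-Lipschitz near $0$. With \eqref{eq:block}, there is $\kappa>0$ such that the closed balls with center $y_n$ and radius $\kappa2^{-i}$, where $i$ is the block of $n$, are pairwise disjoint and do not contain $y_*$. They accumulate only at $y_*$. Let $\psi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. For $n$ in the block $i$, we set
\begin{equation*}
u_n(y):=b_n\cdot(y-y_n)\,\psi\big(\kappa^{-1}2^i(y-y_n)\big).
\end{equation*}
For each fixed $k\geq0$,
\begin{equation}
\label{eq:bump}
\|D^ku_n\|_{L^\infty}\lesssim2^{(k-2)i}/N_i.
\end{equation}
As the supports are disjoint and $N_i\geq i$, the series $u:=\sum_{n\geq1}u_n$ converges in $\cC^2$, and $\|u\|_{\cC^2}\lesssim1/i_1$. The function $u$ is smooth outside $y_*$. Both $u$ and $Du$ vanish at $y_*$. For $i_1$ large enough, replacing $F_0$ by $F:=F_0+u$ defines a table $\Omega$, as close to $\Omega_0$ as we wish.

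For $n\geq1$, the point $x_n$ belongs to $\partial\Omega$, and the tangent plane at $x_n$ is the one of Step~2. When $i_1$ is large, all the states of the broken geodesic are close to $(x_*,v_*)$, so that $g_F>0$ along it. On each arc from $x_n$ to $x_{n+1}$, the function $x_d-F(y)$ is then strictly concave and vanishes at both ends. Thus, the arc lies in the interior of $\Omega$ except at its ends, where it is transversal. The broken geodesic issued from $x_1$ is a terminating trajectory.

Its time reversal, completed by the initial state $(x_*,-v_*)$, is a ray. The geodesic of $\partial\Omega$ with the same initial state is another one.

\emph{Step 4: the regularity.} Let $U_i$ be the sum of the $u_n$ over the block $i$. Its support has a measure $O(N_i2^{-im})$. By \eqref{eq:bump} and \eqref{eq:choice},
\begin{equation*}
\|D^kU_i\|_{L^p}\lesssim\frac{2^{(k-2)i}}{N_i}\big(N_i2^{-im}\big)^{1/p}=2^{(k-s_p)i}\,\tau_i^{-1/p'}\lesssim2^{(k-s_p)i}c_i.
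\end{equation*}
For $i\geq j$, we use $\|\Delta_jU_i\|_{L^p}\lesssim\|U_i\|_{L^p}$. For $i<j$, we use $\|\Delta_jU_i\|_{L^p}\lesssim2^{-jk}\|D^kU_i\|_{L^p}$ with a fixed integer $k\geq s_p+1$. With \eqref{eq:weight} and $s_p\geq3$, we obtain in both cases
\begin{equation*}
\|\Delta_jU_i\|_{L^p}\lesssim2^{-js_p}c_j\,2^{-|i-j|/2}.
\end{equation*}
Summing over $i$ shows that $u\in\cB_p^c$. Finally, $\cC_c^\infty\subset\cB_p^c$ because $c_j\geq2^{-j/2}c_0$. Hence, $\Omega$ is of class $\cB_p^c$.
\end{proof}

\section{Applications}
\label{sec:applications}

We first translate Theorems~\ref{thm:flow} and~\ref{thm:sharp} to the usual function spaces, with $M=\RR^d$. We then apply them on the sphere.

\subsection{Sobolev tables}

For non-integer $s$, we denote by $W^{s,p}$ the space $B^s_{p,p}$. We use the standard embeddings $B^{s+\epsilon}_{p,\infty}\subset W^{s,p}\subset B^s_{p,\infty}$, valid for $s>0$ and $\epsilon>0$ \cite{triebel}.

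\begin{corollary}
Let $1\leq p<\infty$ and $s>0$. If $s\geq3+(d-2)/p$, then all the conclusions of Theorem~\ref{thm:flow}, including \eqref{eq:velocity} and \eqref{eq:rate}, hold in any table of class $W^{s,p}$ in $\RR^d$. Otherwise, some table of class $W^{s,p}$ has a terminating trajectory.
\end{corollary}

\begin{proof}
Let $s\geq s_p$. If $p>1$, the table is of class $\cB_p^c$ with $c_j=1$. If $p=1$, then $s_p=d+1$ and $D^{d+1}F\in L^1$. As $S_jf\to f$ in $L^1$ for any $f\in L^1$,
\begin{equation*}
\epsilon_j:=\max_F\ 2^{j(d+1)}\|\Delta_jF\|_{L^1}\xrightarrow[j\to\infty]{}0,
\end{equation*}
where the maximum is taken over finitely many charts. Then
\begin{equation*}
c_i:=2^{-i/2}+\sup_{j\geq0}2^{-|i-j|/2}\epsilon_j
\end{equation*}
is a weight which tends to $0$, and the table is of class $\cB_1^c$. In both cases, Theorem~\ref{thm:flow} applies in full.

If $s<s_p$, we take $c_j=2^{\epsilon j}$ with $0<\epsilon<\min(1/2,s_p-s)$. This weight does not satisfy \eqref{eq:H}, and $\cB_p^c\subset W^{s,p}$. We apply Theorem~\ref{thm:sharp} to a ball.
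\end{proof}

\begin{example}
In the plane, the class $W^{3,1}$ is sufficient. For $1<p<\infty$, the critical space $W^{s_p,p}(\RR^{d-1})$ embeds in $\cC^{2,\alpha}$ only for $\alpha\leq1-1/p$. Hence, for any $d\geq2$ and any $\alpha>0$, the velocity lemma \eqref{eq:velocity} holds on a Sobolev class of tables which is not contained in $\cC^{2,\alpha}$.
\end{example}

\subsection{Moduli of continuity of the curvature}

Let $\omega:\RR_+\to\RR_+$ be continuous, concave and increasing, with $\omega(0)=0$. We denote by $\cC^{2,\omega}$ the space of functions whose second derivative admits a multiple of $\omega$ as a modulus of continuity. In this setting, \eqref{eq:H} becomes Osgood's condition.

\begin{corollary}
If $\int_0^1\mathrm{d}r/\omega(r)=\infty$, then the conclusions {\normalfont(i)--(iii)} of Theorem~\ref{thm:flow} hold in any table of class $\cC^{2,\omega}$ in $\RR^d$. Otherwise, some table of class $\cC^{2,\omega}$ has a terminating trajectory.
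\end{corollary}

\begin{proof}
We take $p=\infty$ and $c_j:=2^j\omega(2^{-j})$. By concavity, $1\leq c_{j+1}/c_j\leq2$, so that $c$ is a weight. The series $\sum_j1/c_j$ diverges if and only if the integral does. For $j\geq1$, the kernel of $\Delta_j$ has mean zero, and $\omega(\lambda r)\leq(1+\lambda)\omega(r)$ for $\lambda\geq0$. Thus, $\|\Delta_jD^2F\|_{L^\infty}\lesssim\omega(2^{-j})$ when $F\in\cC^{2,\omega}$. A table of class $\cC^{2,\omega}$ is then of class $\cB^c_\infty$, which proves the first claim.

Conversely, we consider the table of Theorem~\ref{thm:sharp}. Since $N_i\geq2^i/c_i=1/\omega(2^{-i})$, \eqref{eq:bump} and concavity give, for $n$ in the block $i$,
\begin{equation*}
|D^2u_n(y)-D^2u_n(\tilde y)|\lesssim\omega(2^{-i})\min(1,2^i|y-\tilde y|)\leq\omega(|y-\tilde y|).
\end{equation*}
For given $y$ and $\tilde y$, at most two indices $n$ contribute. Hence, $u\in\cC^{2,\omega}$.
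\end{proof}

\begin{remark}
Even for $p=\infty$, Theorem~\ref{thm:flow} says more than this corollary. The weight $c_j=j+1$ allows the second differences of $D^2F$ to be of order $r\log(1/r)$. The modulus of continuity of $D^2F$ may then be $r\log^2(1/r)$, which fails Osgood's condition.
\end{remark}

\subsection{Billiards in convex cones}

Let $M$ be the unit sphere of $\RR^{d+1}$. To a table $\Omega\subset M$, we associate the cone $K_\Omega:=\{re:r\geq0,\ e\in\Omega\}$. We consider the billiard trajectories in $K_\Omega$ whose segments do not lie on lines through the vertex.

\begin{corollary}
Let $c$ be a weight. If \eqref{eq:H} holds and $\Omega$ is of class $\cB_p^c$, then any billiard trajectory in $K_\Omega$ has finitely many reflections. If \eqref{eq:H} fails, then there is a table $\Omega$ of class $\cB_p^c$ such that a trajectory in $K_\Omega$ has infinitely many reflections in a finite time.
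\end{corollary}

\begin{proof}
Let $x$ be a trajectory in $K_\Omega$. The normal to $\partial K_\Omega$ at $re$ is $\nu(e)$, which is orthogonal to $e$. Thus, $x\cdot\dot x$ has no jump, and $|x(t)|^2=b^2+(t-t_0)^2$ for some $t_0\in\RR$ and $b>0$. The conserved quantity $b$ is the one used in \cite{my1}. The curve $x/|x|$ follows great circles at speed $b/|x|^2$ and obeys \eqref{eq:mirror} on $\partial\Omega$. Up to a time change, it is a trajectory in $\Omega$, whose length is at most
\begin{equation*}
\int_\RR\frac{b\vd t}{b^2+t^2}=\pi.
\end{equation*}
By Theorem~\ref{thm:flow}(i), it has finitely many impacts.

Conversely, we apply Theorem~\ref{thm:sharp} to a small spherical cap. We obtain a terminating trajectory $e:[0,L)\to\Omega$, and we may assume that $L<\pi/2$. The curve $x(t):=\sqrt{1+t^2}\,e(\arctan t)$, $0\leq t<\tan L$, has unit speed. It is straight between the impacts of $e$, where its velocity jumps along $\nu(e)$. It is the required trajectory.
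\end{proof}

\begin{remark}
The central projection from an open hemisphere to a hyperplane is a smooth chart which maps great circles to lines. It preserves both the class of a table and the positivity of $\II$. The corollary therefore applies to cones described by a hyperplane section, as in \cite{my1,my2,bialy}. For cones in $\RR^n$, $n\geq3$, the Sobolev threshold of the section is $3+(n-3)/p$.
\end{remark}

\end{document}
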